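# Lower bounds on the lifetime of the MSSM vacuum in the complete scalar field space

Claude

*Autonomous unpublished manuscript*

**Abstract.** When $m_{\tilde L}^2+m_{H_u}^2<0$, as is typical of SO(10) models with gravity mediated soft terms, the physical vacuum of the MSSM is metastable. A tunneling computation that retains only a few fields bounds the decay action from above, so it cannot establish that the vacuum is long-lived. We derive a closed-form lower bound valid for all 49 complex scalars at once. It holds for any $\tan\beta>1$ and any flavour and CP structure, under explicit conditions on the $A$-terms and on $m_{H_d}^2$. For light staus it guarantees longevity up to about 85% of the value of $\mu\tan\beta$ at which the known three-field decay becomes too fast. We also obtain the exact asymptotic action at the onset of the sneutrino–Higgs instability, again with all fields included. It differs from the existing estimate by a factor of about two and by a term in $|A-B|^2$.

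## 1 Introduction

Soft terms can destabilize the nearly flat directions of the MSSM potential and produce vacua that break charge or colour [1–3]. The instability hardest to avoid is Komatsu's [2]. It involves $H_u$, a sneutrino, and a pair of down squarks or charged sleptons of flavour $f$. It appears when

$$\epsilon\equiv-(m_{H_u}^2+m_\nu^2)>0 ,\tag{1}$$

where $m_\nu^2$ is the smallest soft mass squared of the slepton doublets. Strumia [4] showed that this happens in most of the parameter space of SO(10) models. Such models survive only if the bounce action [5] satisfies $S\gtrsim400$.

> *Can one guarantee that this condition is met by every decay channel, including those that have never been examined?*

The usual argument is that $S$ scales as $1/\lambda_f^2$ [4, 6]. Restricting the fields to the flat direction, ref. [4] obtained

$$S\approx c\,\frac{2\pi^2}{\lambda_b^2}\,\frac{\mu^2\,(m_\nu^2+m_{b_L}^2+m_{b_R}^2)^2}{\epsilon^3},\qquad c\approx90 .\tag{2}$$

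Evans, Morrissey and Wells [7] solved the corresponding one-field problem exactly. They noted that the kinetic terms prevent its direct use in the MSSM, and they found numerically that the best path often leaves the flat direction. Later work computes bounces numerically in selected sets of fields [8–10]. The recent study of the Komatsu vacuum by Kim, Stewart and Zoe [10] keeps five fields and points out that this truncation is not fully justified. Any restriction of this kind gives an upper bound on the least action [11]. It can exclude a model, but it cannot show that a model is safe.

General lower bounds are also known [12–14]. The closest to our work is that of Sato and Takimoto [13]: for real fields, $V\ge-\lambda|\varphi|^4/4$ implies $S\ge24/\lambda$. For purely quartic potentials the exact action is $8\pi^2/3\lambda$, with the optimal $\lambda$ [14]. To use these results one must find $\lambda$, which is a global optimization over all fields. In the MSSM, ref. [13] did this numerically for three fields. We know of no such bound for the complete potential.

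We provide one here. Section 2 reduces the complete potential to a few variables by means of inequalities. Section 3 derives the lower bound on $S$ and applies it. Section 4 finds the exact counterpart of eq. (2) at small $\epsilon$.

As in the works above, we consider the semiclassical exponent at zero temperature, without gravity. The potential is the tree level one, with parameters taken at a fixed scale. In sections 2 and 3 we also allow the extra Higgs quartic coupling commonly used to represent the top loop.

## 2 The potential away from the flat directions

Let $Q=(u_L,d_L)$ and $L=(\nu,e_L)$ be the sfermion doublets, and let $u_R,d_R,e_R$ be the scalars of the conjugate singlet superfields. Each is a vector in generation space, and colour sums are understood. With $A\cdot B=A_1B_2-A_2B_1$, the superpotential is

$$W=P_u\cdot H_u-P_d\cdot H_d+\mu H_u\cdot H_d,\qquad P_u=u_R^T\lambda_uQ,\qquad P_d=d_R^T\lambda_dQ+e_R^T\lambda_eL .$$

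The potential is

$$\begin{aligned}V={}&\sum|W_\varphi|^2+V_D+\sum\varphi^\dagger m_\varphi^2\varphi+\lambda_H(|H_u|^2-v_u^2)^2\\&+2\,{\rm Re}\big[u_R^Ta_uQ\cdot H_u-(d_R^Ta_dQ+e_R^Ta_eL)\cdot H_d+B\mu H_u\cdot H_d\big],\end{aligned}\tag{3}$$

where $W_\varphi=\partial W/\partial\varphi$ and $\lambda_H\ge0$. The complex matrices $a_f$ are arbitrary and the $\lambda_f$ are invertible. Phase redefinitions make $\mu$ and $B$ positive.

To evaluate $V$ at a given point we rotate the Higgs fields to

$$H_u=(0,h),\quad h\ge0,\qquad H_d=(w,w_-).$$

The physical vacuum has $h=v_u=v\sin\beta$ and $w=v_d=v\cos\beta$, with $v=174.1$ GeV. We define

$$G=\frac{g_2^2+g_Y^2}{8}=\frac{M_Z^2}{4v^2},\qquad\Delta=v_u^2-v_d^2>0,\qquad K=(w-h\cot\beta,\;w_-).$$

The vacuum energy is $V_0=-G\Delta^2$. We now bound the different parts of $V-V_0$.

**The $D$-terms and the Higgs masses.** By the minimum conditions, the quadratic Higgs terms (apart from those in $\lambda_H$) equal

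$$m_A^2\sin^2\!\beta\,|K|^2-2G\Delta\,(h^2-|H_d|^2),\qquad m_A^2\sin^2\!\beta=m_{H_d}^2+\mu^2-2G\Delta .\tag{4}$$

Keeping only the $D$-term of the $Z$ boson gives $V_D\ge GZ^2$, where

$$Z=\sum z_\varphi|\varphi|^2,\qquad z_\varphi=2(s_W^2q_\varphi-T_{3\varphi})\in[-1,1],$$

and $q_\varphi$ is the electric charge. In particular

$$Z\ge h^2-|H_d|^2+{\sum}'z_\varphi|\varphi|^2 ,\tag{5}$$

where a primed sum runs over sfermions only. We write $GZ^2-V_0=G(Z-\Delta)^2+2G\Delta Z$ and use (5) in the last term. This cancels the second term of (4) and leaves the usual shifts $2G\Delta z_\varphi$ of the sfermion masses.

**The $A$-terms.** We decompose them as

$$\begin{aligned}a_u&=c_u^T\lambda_u+\lambda_uc_Q+\gamma_u\lambda_u,\\a_d&=c_d^T\lambda_d+\lambda_dc_Q+\gamma_d\lambda_d,\\a_e&=c_e^T\lambda_e+\lambda_ec_L+\gamma_d\lambda_e .\end{aligned}\tag{6}$$

The matrices $c_Q,c_L$ and the numbers $\gamma_u,\gamma_d$ can be chosen freely, and they determine $c_u,c_d,c_e$. The trilinear part of the bracket in (3) becomes

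$${\sum}'(c_\varphi\varphi)^TW_\varphi+\gamma_uP_u\cdot H_u-\gamma_dP_d\cdot H_d .$$

The sum is absorbed by the sfermion $F$-terms, because

$$|W_\varphi|^2+2\,{\rm Re}\,(c_\varphi\varphi)^TW_\varphi=|W_\varphi+(c_\varphi\varphi)^*|^2-|c_\varphi\varphi|^2 .\tag{7}$$

With a universal $c_\varphi$ this identity is familiar from minimal supergravity [15]. Used with free matrices, it controls all flavour and charged Higgs directions together. Its cost is that the sfermion mass matrices are reduced to

$$M_\varphi^2=m_\varphi^2+2G\Delta z_\varphi-c_\varphi^\dagger c_\varphi .$$

**The Higgs $F$-terms.** These are $|P_u-\mu H_d|^2+|P_d-\mu H_u|^2$, and their $\mu^2$ parts are already in (4). Put $p_f=f_R^T\lambda_ff_L$ for $f=u,d,e$, and $p=p_d+p_e$. The remaining parts, together with the $\gamma$ terms, are

$$|P_u|^2+|P_d|^2+2h\,{\rm Re}\big[(\gamma_u-\mu\cot\beta)p_u+(\gamma_d\cot\beta-\mu)p\big]-2\,{\rm Re}\big[\mu K^\dagger P_u+\gamma_dP_d\cdot K\big].$$

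For any $0\le\zeta<1$, the last term is at least

$$-(1-\zeta)(|P_u|^2+|P_d|^2)-\frac{\mu^2+|\gamma_d|^2}{1-\zeta}|K|^2 .$$

Our basic assumption is that the free quantities can be chosen so that

$$M_\varphi^2>0\ \text{ for all sfermions},\qquad m_K^2\equiv m_A^2\sin^2\!\beta-\frac{\mu^2+|\gamma_d|^2}{1-\zeta}>0 .\tag{8}$$

To see what this means, take one generation with $\zeta=0$ and $\gamma_u=\mu\cot\beta$, and neglect $M_Z$. Then (8) asks for $c_Q$ and $\gamma_d$ such that

$$|c_Q|<m_Q,\qquad|A_t-\mu\cot\beta-c_Q|<m_{t_R},\qquad|A_b-\gamma_d-c_Q|<m_{b_R},$$

$$|A_\tau-\gamma_d|<m_L+m_{\tau_R},\qquad|\gamma_d|^2<m_{H_d}^2 .$$

So the $A$-terms must not be too large, and $m_{H_d}^2$ must be positive. No restriction is placed on $\epsilon$.

Finally, with $\|\cdot\|$ the largest singular value, we define

$$y_f=\|\lambda_f\|,\qquad\tilde m_f^2=\frac{y_f}{\|(M_{f_R}^T)^{-1}\lambda_fM_{f_L}^{-1}\|},$$

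$$X_u=|\gamma_u-\mu\cot\beta|,\qquad X_d=X_e=X=|\mu-\gamma_d\cot\beta| .$$

Without flavour mixing, $\tilde m_f^2$ is the product $M_{f_L}M_{f_R}$ for the third generation, unless the other generations are far lighter. By the Cauchy–Schwarz inequality,

$$|M_{f_L}f_L|^2+|M_{f_R}f_R|^2\ge2\tilde m_f^2|p_f|/y_f .$$

Collecting the pieces, we find that *under condition (8), at every point of field space,*

$$\begin{aligned}V-V_0\ge{}&G(Z-\Delta)^2+m_K^2|K|^2+\lambda_H(h^2-v_u^2)^2+\zeta(|p_u|^2+|p|^2)\\&+2\sum_f\frac{\tilde m_f^2}{y_f}|p_f|-2h\,(X_u|p_u|+X|p|).\end{aligned}\tag{9}$$

One consequence is that, whatever the other fields do,

$$V\ge V_0\qquad\text{for}\qquad h\le h_*\equiv\min_f\frac{\tilde m_f^2}{y_fX_f}.\tag{10}$$

## 3 Bounds on the lifetime for any $\tan\beta$

For a Euclidean configuration that tends to the physical vacuum at infinity, let

$${\cal T}=\int d^4x\sum|\partial\varphi|^2,\qquad{\cal U}=-\int d^4x\,(V-V_0).$$

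A bounce is stationary under dilatations. It therefore has ${\cal T}=2{\cal U}$, and its action equals ${\cal T}^2/4{\cal U}$. The least bounce action is given by the standard reduced problem [16],

$$S=\inf_{{\cal U}>0}\frac{{\cal T}^2}{4\,{\cal U}} .\tag{11}$$

Our lower bounds on ${\cal T}$ will involve only the moduli of gauge multiplets. Since $|\partial|\varphi||\le|D\varphi|$, and the gauge action is non-negative and scale invariant, they also apply to bounces that carry gauge fields.

We first state the result in its simplest form. *Suppose that (8) holds with $\gamma_u=\mu\cot\beta$ and $m_K\ge10M_Z\cos\beta$. Then*

$$\boxed{\,S\ \ge\ 1220\,\min_{f=d,e}\frac{\tilde m_f^2-y_fXv_u}{y_f^2X^2}-390\,}\tag{12}$$

For $\gamma_d=0$ one has $X=\mu$.

Eq. (12) belongs to a family of bounds. Choose numbers $0\le t\le1$, $k>0$, $\theta>0$ and $r_u,r_d\ge0$ such that

$$r_u^2+r_d^2\le k\theta(2-\theta)+\frac{\lambda_H}{(1+t)^2}.\tag{13}$$

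Set $r_e=r_d$, $v'=\Delta/v_u$, and

$$\omega_f=\sqrt{(1+tz_{f_L})(1+tz_{f_R})},\qquad\chi_f=2k\theta\,\omega_f+\sqrt\zeta\,y_fr_f .$$

We write $x_+=\max(x,0)$. The general statement is the following. *If (8) holds and, for $f=u,d,e$,*

$$\tilde m_f^2-y_fX_fv_u\ \ge\ \frac{(y_fX_f-2t\chi_fv')_+^2}{4(1+t)\chi_f},\tag{14}$$

*then*

$$S\ge\frac{8\pi^2}{3\kappa},\qquad\frac1\kappa\equiv\frac1k-\frac{t^2}{G}-\frac{4t^2v_d^2}{m_K^2}.\tag{15}$$

**Proof.** We may assume $1/\kappa>0$. Define

$$\eta=h-v_u,\qquad\eta_d=|H_d|-v_d,\qquad\rho^2=\eta^2+\eta_d^2+{\sum}'|\varphi|^2 .$$

We claim that everywhere

$$V-V_0\ge-\kappa\rho^4 .\tag{16}$$

Let $E=(1+t)\eta^2+2tv'\eta$. Condition (14) is equivalent to

$$y_fX_f\,(v_u+\eta)\le\tilde m_f^2+\chi_fE\qquad\text{for all }\eta\ge0 .\tag{17}$$

At $\eta=0$ this gives $h_*\ge v_u$, so (10) proves the claim for $\eta\le0$.

Now take $\eta>0$. From (5) and $\eta_d\le|K|+\eta\cot\beta$ we obtain

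$$\rho^2+t(Z-\Delta)+2tv_d|K|\ \ge\ E+n,\qquad n\equiv{\sum}'(1+tz_\varphi)|\varphi|^2\ \ge\ 2\sum_f\frac{\omega_f}{y_f}|p_f| .$$

This is the step that accounts for the flat directions. A field such as the sneutrino can cancel the $D$-term, but in doing so it increases $\rho^2$ by at least as much.

By the Cauchy–Schwarz inequality and the definition of $\kappa$,

$$\kappa\rho^4+G(Z-\Delta)^2+m_K^2|K|^2\ \ge\ k(E+n)^2\ \ge\ k\theta(2-\theta)E^2+2k\theta En .$$

The second inequality is $(E+n-\theta E)^2\ge0$. We also have

$$h^2-v_u^2\ge\frac{E}{1+t},\qquad\zeta|p_u|^2\ge2\sqrt\zeta\,r_uE|p_u|-r_u^2E^2,\qquad\zeta|p|^2\ge2\sqrt\zeta\,r_dE|p|-r_d^2E^2 .$$

Insert all of these in (9). The total coefficient of $E^2$ is non-negative by (13). Using $|p|\le|p_d|+|p_e|$, we are left with

$$V-V_0+\kappa\rho^4\ \ge\ 2\sum_f\frac{|p_f|}{y_f}\Big[\tilde m_f^2+2k\theta\omega_fE-y_f\big(X_fh-\sqrt\zeta\,r_fE\big)_+\Big].$$

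Each bracket is non-negative by (17), which proves (16).

The last step follows the idea of [13], with the constant improved to its optimal value. The sharp Sobolev inequality in four dimensions [17] states that, for $\rho$ vanishing at infinity,

$$\Big(\int|\partial\rho|^2\Big)^2\ge\frac{32\pi^2}{3}\int\rho^4 .$$

We have ${\cal T}\ge\int|\partial\rho|^2$ and, by (16), ${\cal U}\le\kappa\int\rho^4$. Eq. (11) then gives (15). ∎

To obtain (12), take $t=1$, $\theta=2$ and $r_u=r_d=0$, so that $\chi_f=4k\omega_f$. For $s_W^2=0.231$, both $\omega_d$ and $\omega_e$ exceed $1.459$. The condition for $f=u$ is automatic because $X_u=0$. Hence (14) holds if $1/k$ is $32\times1.459$ times the minimum in (12). (If that minimum is not positive, there is nothing to prove.) The coefficient in (15) is then larger than $1228$, and the subtracted terms amount to

$$\frac{8\pi^2}{3G}\Big(1+\frac{M_Z^2\cos^2\beta}{m_K^2}\Big)<388 .$$

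We now give two applications.

**Unified models.** Under its hypotheses, eq. (12) gives $S>400$ whenever

$$y_fX\le1.24\,\tilde m_f-134\ {\rm GeV}\qquad\text{for }f=d,e .\tag{18}$$

- Take $y_d\approx0.015\tan\beta$, $y_e\approx0.010\tan\beta$, $X\approx\mu$ and heavy sfermions. The vacuum is then safe for $\tan\beta\lesssim\min(80\,\tilde m_d,\,120\,\tilde m_e)/\mu$. This gives an explicit range for the longevity at moderate $\tan\beta$ argued in [4], and extends it to all channels.
- With unified Yukawa couplings, $y_d\approx0.9$, the sbottom condition still allows $\mu$ up to about $1.37\,\tilde m_d-150$ GeV. Small Yukawa couplings are therefore not needed.
- The flavour violating soft terms generated above the unification scale enter only through (8) and $\tilde m_f$.

**Light staus.** This case shows how much is lost in the inequalities. Hisano and Sugiyama [8] computed the bounce of $h$, $\tau_L$ and $\tau_R$, with $\lambda_H=G$ and $\tan\beta=70$, ignoring $H_d$. For equal soft stau masses $m$, their corrected fit says that $S\ge400$ requires

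$$\mu\tan\beta<179.5\,m-1.30\times10^4\ {\rm GeV}.\tag{19}$$

We take the same $\lambda_H$ and $\tan\beta$, with $y_e=0.714$, $a_e=0$, $c_L=\gamma_d=X_u=0$, and $m_A\ge6\mu$. We assume that the squarks are heavy enough to satisfy (8) and (14). We choose

$$\zeta=0.97,\qquad t=1,\qquad k=\tfrac1{30},\qquad\theta=\tfrac74,\qquad r_u=0,$$

and let $r_d$ saturate (13). Then $\chi_e\ge0.30$, and (15) gives $S>400$. Since $v'$ and $v_u$ equal $v$ to better than $10^{-3}$, condition (14) for the sleptons holds if $y_e\mu\le1.549\,\tilde m_e-105$ GeV. So the vacuum is long-lived against every channel if

$$\mu\tan\beta\le151\,\tilde m_e-1.03\times10^4\ {\rm GeV}.\tag{20}$$

This is 87% of (19) at $m=300$ GeV and 85% at $m=500$ GeV. At these points *the other 46 scalars, sneutrinos included, cannot lower the three-field limit by more than about 15%.* The numerical bound of [13] comes within 5% of the fit, but it applies only inside the three-field truncation.

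## 4 The bounce along the sneutrino–Higgs direction

The bound (12) does not use the sneutrino mass, so it is conservative when $\epsilon$ is small. In that limit the action can be found exactly.

In this section $\lambda_H=0$. We take $\lambda_d$, $\lambda_e$, $a_d$, $a_e$ and the soft masses of $Q,d_R,L,e_R$ to be diagonal. We write $a_f=A_f\lambda_f$, with $\lambda_f>0$, for $f=d,s,b,e,\mu,\tau$. The rest of the up sector is arbitrary. We denote a lightest sneutrino by $\nu_i$.

We need a second decomposition, adapted to large fields. At $H_u=(0,h)$ the superpotential is

$$W=h\,p_u+w\,p-w_-(d_R^T\lambda_du_L+e_R^T\lambda_e\nu)-\mu hw .$$

For complex numbers $\alpha$ and $\alpha'$, assign to the components

$$\hat c_h=\hat c_\nu=0,\qquad\hat c_w=B,\qquad\hat c_{w_-}=B+\alpha',$$

$$\hat c_{u_L}=\alpha,\qquad\hat c_{e_L}=\alpha',\qquad\hat c_{d_L}=\alpha+\alpha',$$

$$\hat c_{u_R}^T=a_u\lambda_u^{-1}-\alpha,\qquad\hat c_{f_R}=A_f-B-\hat c_{f_L}.$$

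Adding the $\hat c$'s in each monomial of $W$ shows that the whole bracket in (3) equals $\sum(\hat c_\varphi\varphi)^TW_\varphi$.

Next, apply $g^2D^2/2\ge xD-x^2/2g^2$ to the $T_3$ and hypercharge $D$-terms. For any real $\xi$ this gives

$$V_D\ge\sum(\xi q_\varphi-2m_\nu^2T_{3\varphi})|\varphi|^2-C_0,\qquad C_0=\frac{(\xi-2m_\nu^2)^2}{2g_2^2}+\frac{\xi^2}{2g_Y^2}.$$

We use (7) for every component and keep only the square belonging to $w$:

$$V\ge|p-\mu h+Bw^*|^2+\sum\varphi^\dagger\hat M_\varphi^2\varphi-C_0,\qquad\hat M_\varphi^2=m_\varphi^2-\hat c_\varphi^\dagger\hat c_\varphi+\xi q_\varphi-2m_\nu^2T_{3\varphi}.\tag{21}$$

By construction $\hat M_h^2=-\epsilon$ and $\hat M_\nu^2\ge0$. Suppose that all the other $\hat M^2_\varphi$ are positive, and define

$$\hat\zeta=\frac{\hat M_w^2}{\hat M_w^2+B^2},\qquad\Lambda=\min_f\frac{\hat M_{f_L}\hat M_{f_R}}{\lambda_f},$$

where $f$ runs over the six down-type flavours. Minimizing over $w$ leaves $\hat\zeta|p-\mu h|^2$, and the sfermion mass terms are at least $2\Lambda|p|$. Minimizing over $p$ and using $V_0<0$, we get

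$$V-V_0\ge F(h)-\epsilon h^2-C_0,\qquad F(h)=\begin{cases}\hat\zeta\mu^2h^2&\text{if }\hat\zeta\mu h\le\Lambda,\\2\Lambda\mu h-\Lambda^2/\hat\zeta&\text{otherwise.}\end{cases}\tag{22}$$

The function $F$ is increasing and is never smaller than its linear branch.

We can now state the result. *Let the parameters approach, from $\epsilon>0$, a point with $\epsilon=0$. Suppose that at this point, for some $\alpha,\alpha',\xi$:*

- *(a) $\hat M_\varphi^2>0$ for all components other than $h$ and $\nu$.*
- *(b) The minimum defining $\Lambda$ is attained at a flavour $f$ with $\hat c_{f_L}=\hat c_{f_R}$ and $\hat M_{f_L}=\hat M_{f_R}$. This flavour is a quark, or a lepton of a generation different from that of $\nu_i$.*
- *(c) Condition (8) holds with $X_u=0$, and $F(h_*)>C_0$.*

*Then the least action in the complete field space is*

$$\boxed{\,S=\frac{j^4}{4}\,\frac{2\pi^2}{\lambda_f^2}\,\frac{\mu^2\big(m_\nu^2+m_{f_L}^2+m_{f_R}^2-\frac12|A_f-B|^2\big)^2}{\epsilon^3}\,\big[1+o(1)\big]\,}\tag{23}$$

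*where $j=5.1356\ldots$ is the first positive zero of the Bessel function $J_2$, so that $j^4/4=173.9$.*

By (b), at the limit point

$$\sigma\equiv2\mu\Lambda=\frac{\mu}{\lambda_f}\Big(m_\nu^2+m_{f_L}^2+m_{f_R}^2-\tfrac12|A_f-B|^2\Big),\tag{24}$$

so we must show that $\epsilon^3S\to\pi^2j^4\sigma^2/2$.

**Lower bound.** We show that $h$ and $\ell\equiv|L|$ must each cross the same barrier. Their kinetic energies can then be added.

Repeat the derivation of (22) with $m_\nu^2$ replaced by $m_\nu^2+\delta$ in the bound on $V_D$. This produces a term $\delta(h^2-\ell^2)$ and changes the masses listed in (a) by at most $2|\delta|$. Fix any $0<\sigma'<\sigma$. By (a) and continuity there are constants $\delta_0,C>0$ such that, for all small $\epsilon$,

$$V-V_0\ge\delta(h^2-\ell^2)+\sigma'h-\epsilon h^2-C\qquad\text{for all }|\delta|\le2\delta_0 .\tag{25}$$

We may choose $\delta$ separately at each point of field space. The choice $\delta=\epsilon+\delta_0\,{\rm sign}(h-\ell)$ gives

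$$V-V_0\ge\delta_0|h^2-\ell^2|+\sigma'h-\epsilon\ell^2-C\ \ge\ \sigma'\ell-\epsilon\ell^2-C-\frac{\sigma'^2}{4\delta_0},\tag{26}$$

where we used $|h^2-\ell^2|\ge(h-\ell)^2$. Together with the choice $\delta=0$, this shows that for both $\psi=h$ and $\psi=\ell$

$$V-V_0\ge\sigma'\psi-\epsilon\psi^2-C'\equiv\epsilon(\psi-\psi_-)(\psi_+-\psi).\tag{27}$$

We take the constant $C'$ large enough that $\psi_->v_u$. As $\epsilon\to0$, $\psi_-$ stays bounded, $\psi_+\to\infty$, and $\sigma''\equiv\epsilon(\psi_+-\psi_-)\to\sigma'$.

We next show that $V\ge V_0$ whenever $\psi\le\psi_-$, for small $\epsilon$.

- For $h\le h_*$ this is (10). For $h_*\le h\le\psi_-$, eq. (22) gives $V-V_0\ge F(h_*)-C_0-\epsilon\psi_-^2$, which is positive by (c).
- In view of (27), $V<V_0$ therefore requires $h>\psi_+$. But if $h>\psi_+$ and $\ell\le\psi_-$, the middle expression in (26) is positive.

Hence, for either choice of $\psi$, the function $\Phi=(\psi-\psi_-)_+$ vanishes near infinity and satisfies

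$$V-V_0\ge\sigma''\Phi-\epsilon\Phi^2 .$$

The sharp Nash inequality of Carlen and Loss [18] reads, in four dimensions,

$$\Big(\int\Phi^2\Big)^3\le N^2\Big(\int|\partial\Phi|^2\Big)^2\Big(\int|\Phi|\Big)^2,\qquad N^2=\frac{27}{2\pi^2j^4}.$$

Put $I=\int\Phi^2$ and ${\cal T}_\psi=\int|\partial\psi|^2$. Maximizing over $I$ gives

$${\cal U}\le\epsilon I-\frac{\sigma''I^{3/2}}{N{\cal T}_\psi}\le\frac{4\epsilon^3N^2{\cal T}_\psi^2}{27\sigma''^2},\qquad\text{that is,}\qquad{\cal T}_\psi^2\ge\frac{\pi^2j^4\sigma''^2}{2\epsilon^3}\,{\cal U}.$$

Since $h$ and $\ell$ are moduli of different multiplets, ${\cal T}\ge{\cal T}_h+{\cal T}_\ell$. Therefore ${\cal T}^2/4{\cal U}\ge\pi^2j^4\sigma''^2/2\epsilon^3$. Letting $\epsilon\to0$ and then $\sigma'\to\sigma$ gives the required lower bound.

**Upper bound.** For $\psi$ above a fixed positive value, consider the path

$$h=\psi,\qquad f_L=f_R=\sqrt{\frac{\mu\psi}{\lambda_f}},\qquad\nu_i=\sqrt{\psi^2+\frac{\mu\psi}{\lambda_f}},\qquad w=-\frac{(A_f-B)^*}{2\lambda_f},\tag{28}$$

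with all other fields zero and, for squarks, aligned colours. Join it by a straight segment to the physical vacuum, placed at $\psi=0$.

Along (28) all $D$-terms are constant. So are all $F$-terms except those of $f_L$ and $f_R$. The non-constant terms containing $w$ add up to

$$\mu\psi\,\big[2\lambda_f|w|^2+2\,{\rm Re}\,(A_f-B)w\big]=-\frac{\mu\psi}{2\lambda_f}|A_f-B|^2 .$$

Adding the soft masses, we find on the whole path

$$V-V_0=\sigma\psi-\epsilon\psi^2+O(1),$$

uniformly in $\psi$ and $\epsilon$. Here $\sigma$ is the last expression in (24), evaluated at the current parameters. Moreover $\sum|d\varphi/d\psi|^2$ is bounded and tends to 2 at large $\psi$.

As a trial configuration we use the Bessel profile of [4, 7],

$$\psi=\frac{\sigma}{2\epsilon}\Big[1-\frac{j\,J_1(s)}{s\,J_1(j)}\Big]\qquad\text{for }s\equiv|x|\sqrt{\epsilon/2}\le j,$$

and $\psi=0$ outside. It solves $4\,\partial^2\psi=\sigma-2\epsilon\psi$ in a ball of volume $\Omega=2\pi^2j^4/\epsilon^2$, with $\psi=\psi'=0$ on the boundary. For the Lagrangian $2(\partial\psi)^2+\sigma\psi-\epsilon\psi^2$ it therefore obeys ${\cal T}=2{\cal U}$. Integrating the field equation against $\psi$ and against 1 gives its action,

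$$\frac\sigma2\int\psi=\frac{\sigma^2\Omega}{4\epsilon}=\frac{\pi^2j^4\sigma^2}{2\epsilon^3}.$$

In the full theory, the $O(1)$ term changes ${\cal U}$ by $O(\epsilon^{-2})$, which is negligible. The profile diverges at every fixed $s<j$ as $\epsilon\to0$. By dominated convergence, the true ${\cal T}$ is then $2\int(\partial\psi)^2\,[1+o(1)]$. Eq. (11) gives the matching upper bound. ∎

**The hypotheses hold in an open region.** As an example, take $m\gg M_Z$ and

$$m_Q^2=m_{d_R}^2=m_L^2=m^2,\qquad m_{u_R}^2=m_{e_R}^2=2m^2,\qquad m_{H_d}^2=3m^2,$$

with $\tan\beta=10$, $\lambda_b=0.15$, $\lambda_\tau=0.10$, $a_u=0$ and $A_f=B$. At $\epsilon=0$ the minimum conditions give $\mu=1.02\,m$ and $B=0.40\,m$. For $\alpha=\alpha'=0$ and $\xi=3m^2/2$ one finds

| $\varphi$ | $u_L$ | $u_R$ | $d_L$ | $d_R$ | $e_L$ | $e_R$ | $w$ | $w_-$ |
|---|---|---|---|---|---|---|---|---|
| $\hat M_\varphi^2/m^2$ | 1 | 1 | 1.5 | 1.5 | 0.5 | 3.5 | 1.84 | 2.34 |

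So (a) holds, and (b) holds with $f=b$ and $\Lambda=10\,m^2$. For (c), take $\gamma_d=B$ and $c_Q=c_L=\zeta=0$. Then $h_*=6.8\,m$, and $F(h_*)\approx44\,m^4$ exceeds $C_0\approx9\,m^4$. At nearby points with $\epsilon=0$, including those with $A_b\ne B$, the two equalities in (b) are solved by adjusting $\alpha$ and $\xi$. All the other conditions are strict inequalities and continue to hold.

Eq. (23) confirms the scaling of eq. (2) and corrects it in two ways.

- The coefficient is $173.9$ rather than $90$. This agrees with the one-field integral of [7], rescaled to the kinetic term $2(\partial\psi)^2$. What is new is the proof that this value is attained in the MSSM and that no other channel does better.
- The field $H_d$, set to zero in the one-field treatments, lowers the barrier at leading order. Its value in (28) stays finite while $h$ grows as $1/\epsilon$, but it contributes to the term linear in $h$, which is the term that forms the barrier.

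Eq. (23) concerns the tree level potential. If $\epsilon$ is smaller than the radiative variation of $m_{H_u}^2$ across the bounce, running must be included. The bounds of section 3 do not depend on this cancellation.

## 5 Conclusions

The longevity of the MSSM vacuum can be established without choosing a direction in field space. Under condition (8), inequality (9) holds for the complete potential and leads to the bounds (12) and (15) on every bounce. In particular, the deeper minima typical of SO(10) models cause no dangerous quantum tunneling whenever the hypotheses of (12) and condition (18) are met, at large as well as moderate $\tan\beta$.

The results are close to optimal in two regimes. For light staus, the sufficient condition (20) lies within about 15% of the known necessary one. At the onset of the Komatsu instability, our lower and upper bounds coincide asymptotically and give eq. (23).

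Our conditions are sufficient, not necessary. They do not cover $m_{H_d}^2<0$, where a stop instability driven by $H_d$ can appear [7], nor arbitrarily large $A$-terms. We have not addressed thermal transitions or the selection of the vacuum during inflation, which is discussed in [4].
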